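\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\title[The Arity of Uniform Definitions of Types]{On the Arity of Uniform Definitions of Types over Finite Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Open Question}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\ID}{\mathrm{ID}}
\newcommand{\dpr}{\mathrm{dpr}}
\newcommand{\leng}{\mathrm{lg}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\ox}{\overline{x}}
\newcommand{\oy}{\overline{y}}
\newcommand{\oz}{\overline{z}}
\newcommand{\ow}{\overline{w}}
\newcommand{\oa}{\overline{a}}
\newcommand{\ob}{\overline{b}}
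\newcommand{\oc}{\overline{c}}
\newcommand{\od}{\overline{d}}

\begin{document}

\begin{abstract}
 Guingona proved that dp-minimal theories have uniform definability of types over finite sets (UDTFS), and Eshel and Kaplan extended this to every dependent formula $\varphi$.  Their definition tests the consistency of $O(N^2)$ instances of $\varphi$ at a time, where $N$ is the independence dimension.  We show that, in any theory, it is enough to test $2\rho+2$ instances at a time, where $\rho \le N$ is the local dp-rank of $\varphi$.  This is optimal for every $\rho \ge 1$.  In particular, the exact value is $4$ for formulas in one free variable in dp-minimal theories, and for formulas of VC-density less than $2$ in arbitrary theories.  In terms of $N$, the optimal value lies between $2N-2$ and $2N+2$.  Thus the value $N+1$, which suffices over indiscernible sequences and in dependent theories, does not suffice in general.
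\end{abstract}

\maketitle

\section{Introduction}\label{Section_Intro}

Uniform definability of types over finite sets (UDTFS) is the form of definability of types that survives the passage from stable formulas to dependent ones.  Johnson and Laskowski proved it for weakly o-minimal theories \cite{JL}, Guingona for dp-minimal theories \cite{G}, Chernikov and Simon for dependent theories \cite{CS}, and Eshel and Kaplan for dependent formulas in arbitrary theories \cite{EK}.  Now that uniform definitions are known to exist, one may ask how simple they can be.

The definitions in \cite{G} and \cite{EK} have a common shape.  To decide whether $\varphi(\ox;\ob)$ belongs to a type, they ask which sets of instances of $\varphi$ and $\neg\varphi$, taken over $\ob$ and the chosen parameters, are consistent.  We call the size of the largest set that is tested the \textit{arity} of the definition.  Over a finite indiscernible sequence, arity $N+1$ is enough, where $N$ is the independence dimension of $\varphi$.  Over an arbitrary finite set, the method of \cite{EK} gives arity $O(N^2)$.

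In this paper we determine the optimal arity exactly in terms of the local dp-rank of $\varphi$, and to within an additive constant in terms of $N$.  The upper bound makes no assumption on the ambient theory, and it gives a new proof of the theorem of Eshel and Kaplan.

\subsection{Definitions}

We follow the notation of \cite{G}.  Let $T$ be a complete theory with monster model $\mathfrak{C}$, and let $\varphi(\ox;\oy)$ be a partitioned formula.  Write $\varphi^1=\varphi$ and $\varphi^0=\neg\varphi$.  For a set $B$ of $\leng(\oy)$-tuples, $S_\varphi(B)$ is the set of complete $\varphi$-types over $B$, and $p_A$ is the restriction of $p \in S_\varphi(B)$ to $A\subseteq B$.  A formula $\psi(\oy)$ \textit{defines} $p$ if, for each $\ob\in B$, we have $\models\psi(\ob)$ exactly when $\varphi(\ox;\ob)\in p$.  A type $q$ \textit{decides} $\varphi(\ox;\ob)$ if it implies this formula or its negation.

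A finite set $B$ is \textit{$\varphi$-independent} if $|S_\varphi(B)|=2^{|B|}$.  The \textit{independence dimension} $\ID(\varphi)$ is the supremum of the sizes of such sets, and $\varphi$ is \textit{dependent} if this is finite.  If $\ID(\varphi)=N$, the Sauer--Shelah lemma gives
\begin{equation}\label{Eq_Sauer}
 |S_\varphi(B)|\le\sum_{i\le N}\binom{|B|}{i}\le(|B|+1)^N,
\end{equation}
and the sum is at most $(3|B|/N)^N$ when $|B|\ge N\ge1$.  We write $\varphi^{\opp}$ for $\varphi$ with the roles of $\ox$ and $\oy$ exchanged.  It is dependent whenever $\varphi$ is.

For $n \ge 2$, let
\[
 \Delta_n(\oy_0,\dots,\oy_{n-1})=\left\{\exists\ox\bigwedge_{i<n}\varphi(\ox;\oy_i)^{s(i)} : s\in{}^n2\right\}.
\]

\begin{defn}\label{Def_DeltaUDTFS}
 The formula $\varphi$ has \textit{UDTFS} if there is a formula $\psi(\oy;\oz_0,\dots,\oz_{k-1})$ such that every $\varphi$-type over a finite set $B$ with $|B|\ge2$ is defined by $\psi(\oy;\oc_0,\dots,\oc_{k-1})$ for some $\oc_0,\dots,\oc_{k-1}\in B$.  It has \textit{$\Delta_n$-UDTFS} if $\psi$ can be chosen to be a boolean combination of equalities and formulas from $\Delta_n$, applied to tuples among $\oy,\oz_0,\dots,\oz_{k-1}$.
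\end{defn}

Tuples may be repeated, so $\Delta_n$-UDTFS implies $\Delta_{n+1}$-UDTFS.  Our bound on $n$ uses a local form of dp-rank.

\begin{defn}\label{Def_dpr}
 An \textit{ICT pattern of depth $m$ and width $\ell$} for a formula $\chi(\ox;\ow)$ is an array $\langle\od_{j,u}:j<m,\ u<\ell\rangle$ such that, for every $\nu\in{}^m\ell$, the set
 \[
  \{\chi(\ox;\od_{j,\nu(j)}):j<m\}\cup\{\neg\chi(\ox;\od_{j,u}):j<m,\ u\ne\nu(j)\}
 \]
 is consistent.  The \textit{local dp-rank} $\dpr(\varphi)$ is the supremum of all $m$ such that some boolean combination $\chi(\ox;\oy_0,\dots,\oy_{v-1})$ of the formulas $\varphi(\ox;\oy_i)$ has ICT patterns of depth $m$ and of every finite width.
\end{defn}

\subsection{Indiscernible Sequences and the Arity of Definitions}

Let $N=\ID(\varphi)$.  The starting point of \cite{G} is its Theorem 1.2, whose proof defines $\varphi$-types over finite indiscernible sequences from $\Delta_{N+1}$ and equality alone.  For arbitrary finite sets in a dp-minimal theory, the proof of Theorem 3.1 of \cite{G} uses $\Delta_n$, where $n$ depends on the lengths of the finite TP-patterns of $\varphi$ and $\neg\varphi$.

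Chernikov and Simon obtain uniformity by applying the $(p,q)$-theorem to the defining formulas.  They observe in \cite{CS} that only the formulas in $\Delta_{N+1}$ need to be dependent for this.  When the whole theory is dependent, upper bounds on the arity of the kind proved here should therefore be regarded as implicit in their method (see Proposition \ref{Prop_DependentTheory}).  However, the formulas in $\Delta_{N+1}$ need not be dependent when $\varphi$ is.

Eshel and Kaplan avoid this difficulty by writing a type as a majority vote of isolated types; Bays, Kaplan, and Simon extend the method to honest definitions in \cite{BKS}.  By the bound of Hu, Wu, Li, and Wang \cite{HWLW}, each type in the vote can be isolated by $O(N^2)$ instances of $\pm\varphi$.  This gives $\Delta_n$-UDTFS with $n=O(N^2)$.  Isolated types cannot do better: Hanneke and Shaeiri \cite{HS} have constructed examples in which every type needs $\Omega(N^2)$ instances to isolate it.  We prove the following.

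\begin{thm}\label{Thm_Summary}
 Let $\varphi(\ox;\oy)$ be a dependent formula in an arbitrary theory, with $\dpr(\varphi)=\rho$ and $\ID(\varphi)=N$.  Then $\varphi$ has $\Delta_{2\rho+2}$-UDTFS, and hence $\Delta_{2N+2}$-UDTFS.  On the other hand:
 \begin{itemize}
  \item [(i)] For every $\rho\ge1$, there is a formula with $\leng(\ox)=\dpr(\varphi)=\rho$, in a dp-minimal theory, that does not have $\Delta_{2\rho+1}$-UDTFS.
  \item [(ii)] For every $N\ge3$, there is a formula with $\ID(\varphi)=N$ that does not have $\Delta_{2N-3}$-UDTFS.
 \end{itemize}
\end{thm}

The upper bound is proved in Section \ref{Section_Main} and the lower bounds in Section \ref{Section_Lower}.

The arity of a definition should be distinguished from its total number of parameters, which is the quantity studied in sample compression.  Moran and Yehudayoff \cite{MY} compress to $O(N(N^*+1))$ examples, where $N^*=\ID(\varphi^{\opp})$.  Cai et al.\ \cite{Cai} compress to $O(N^2\log^2N)$ examples, and bounds of $O(N^2)$ are reported in \cite{ZRL}.  The schemes of \cite{MY} and \cite{Cai} make arbitrary choices of realizations, so they do not directly give first-order definitions.  We do not improve these bounds.  We do show in Proposition \ref{Prop_FewParameters} that the bound of \cite{MY} is attained by a first-order definition of arity $O(N)$.

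\section{Basic properties of $\Delta_n$-UDTFS}\label{Section_Basic}

We first isolate the only obstruction to $\Delta_n$-UDTFS.  Fix $n\ge2$.

\begin{defn}\label{Def_Twin}
 Let $p\in S_\varphi(B)$.  A \textit{$p$-pair} is a pair $e=(e^0,e^1)$ of elements of $B$ such that $\neg\varphi(\ox;e^0)\in p$ and $\varphi(\ox;e^1)\in p$.  It is an \textit{$n$-twin over $C\subseteq B$} if, for all $D\subseteq C$ with $|D|<n$, all $q\in S_\varphi(D)$, and all $t<2$,
 \[
  q\cup\{\varphi(\ox;e^0)^t\}\text{ is consistent}\iff q\cup\{\varphi(\ox;e^1)^t\}\text{ is consistent}.
 \]
\end{defn}

An $n$-twin over $C$ is an $n$-twin over every subset of $C$.  Neither of its coordinates lies in $C$.  Indeed, if $e^1\in C$, then the equivalence fails for $q=\{\varphi(\ox;e^1)\}$ and $t=0$, and the case $e^0\in C$ is symmetric.

\begin{lem}\label{Lem_Criterion}
 The formula $\varphi$ has $\Delta_n$-UDTFS if and only if there is $K<\omega$ with the following property: for every finite $B$ and every $p\in S_\varphi(B)$, there is $C\subseteq B$ with $|C|\le K$ such that no $p$-pair is an $n$-twin over $C$.
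\end{lem}

\begin{proof}
 The two coordinates of an $n$-twin over $C$ satisfy the same equalities and the same instances of $\Delta_n$ with parameters in $C$.  So no boolean combination of these defines $p$.  This proves the forward direction, with $K$ the number of parameters of the uniform definition.

 Conversely, take $B$ with $|B|\ge2$, and take $p$ and $C$ as in the statement.  We may assume that $K \ge 1$ and that $C$ is non-empty.  List $C$ as $\oc_0,\dots,\oc_{K-1}$, with repetitions if necessary.  The formulas $\delta(\oc_{i_0},\dots,\oc_{i_{n-2}},\oy)$, for $\delta\in\Delta_n$, partition $B$ into atoms.  A $p$-pair inside one atom would be an $n$-twin over $C$.  Hence a union of atoms defines $p$.  As formulas in $\oy,\oz_0,\dots,\oz_{K-1}$, there are only finitely many such unions.  The proof of Lemma 2.5 of \cite{G} combines them into one formula, using only boolean connectives and equalities between additional parameters.
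\end{proof}

We use the $(p,q)$-theorem of Matou\v{s}ek \cite{Mat}, which builds on work of Alon and Kleitman \cite{AK}.  For the uniformity of the bound, see \cite{CS} or Chapter 6 of \cite{Simon}.  Given $R\subseteq I\times X$, a set $J\subseteq I$ is \textit{shattered} if each of its subsets has the form $\{i\in J:R(i,x)\}$ for some $x\in X$.

\begin{fact}\label{Fact_pq}
 For all integers $L\ge Q\ge1$, there is an integer $h(L,Q)$ with the following property.  Let $R\subseteq I\times X$, where $I$ is finite and no subset of $I$ of size $Q$ is shattered.  Suppose that, for every sequence $i_0,\dots,i_{L-1}$ from $I$, some $x\in X$ satisfies $R(i_u,x)$ for at least $Q$ indices $u$.  Then there is $X_0\subseteq X$ with $|X_0|\le h(L,Q)$ such that every $i\in I$ satisfies $R(i,x)$ for some $x\in X_0$.
\end{fact}

The next proposition is a version of the observation of Chernikov and Simon mentioned above.  We give a short proof for comparison with Section \ref{Section_Main} and Theorem \ref{Thm_Tournament}.

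\begin{prop}\label{Prop_DependentTheory}
 If $T$ is dependent and $\ID(\varphi)=N\ge1$, then $\varphi$ has $\Delta_{N+1}$-UDTFS.
\end{prop}

\begin{proof}
 Fix a finite $B$ and $p\in S_\varphi(B)$.  For a $p$-pair $e$ and $\mathbf{c}\in B^N$, let $R(e,\mathbf{c})$ say that $\delta(\mathbf{c},e^0)$ and $\delta(\mathbf{c},e^1)$ have different truth values for some $\delta\in\Delta_{N+1}$.  Since $T$ is dependent, there is $Q$, independent of $B$ and $p$, such that no set of $Q$ pairs is shattered.  Let $L=(N+1)2^NQ$.  If the hypothesis of Fact \ref{Fact_pq} holds, we get a set of at most $N\cdot h(L,Q)$ elements of $B$ over which there is no $(N+1)$-twin.  So, by Lemma \ref{Lem_Criterion}, it suffices to check that hypothesis.

 Suppose that each $\mathbf{c}$ is related to fewer than $Q$ terms of some sequence of $L$ pairs.  Choose $N+1$ terms $f_0,\dots,f_N$ independently and uniformly.  Fix $j\le N$, and form $\mathbf{c}$ by taking a specified coordinate from each $f_i$ with $i\ne j$.  Then $R(f_j,\mathbf{c})$ has probability less than $Q/L$.  There are $(N+1)2^N$ such events, so for some choice none of them occurs.  For this choice, the $\Delta_{N+1}$-type of $(f_0^{s(0)},\dots,f_N^{s(N)})$ is unchanged when we change one value of $s\in{}^{N+1}2$, so it does not depend on $s$.  But $p$ shows that $\bigwedge_j\varphi(\ox;f_j^{s(j)})^{s(j)}$ is consistent for each $s$.  Thus $f_0^1,\dots,f_N^1$ are distinct and form a $\varphi$-independent set, a contradiction.
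\end{proof}

Before turning to the sharp bound, we show that linear arity can be reached in any theory with a moderate number of parameters.  The minimax and sampling steps below are those of Moran and Yehudayoff \cite{MY}, also used in \cite{EK}.  The new point is that we replace isolated types by a family of types, most of which decide any given instance.

We need the Vapnik--Chervonenkis theorem \cite{VC} in the following form.  There is an absolute integer $\kappa \ge 1$ such that, for any family of events of VC-dimension at most $d$ in a finite probability space, and for $\kappa(d+1)$ independent samples, the largest difference between the probability and the observed frequency of an event in the family has expectation at most $1/10$.

\begin{prop}\label{Prop_FewParameters}
 Let $\ID(\varphi)=N\ge1$ and $\ID(\varphi^{\opp})=N^*$.  Then $\varphi$ has $\Delta_n$-UDTFS for some $n=O(N)$, witnessed by a formula with $O(N(N^*+1))$ parameters.
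\end{prop}

\begin{proof}
 Fix a finite $B$ with $|B|\ge2$ and $p\in S_\varphi(B)$.  Let $A$ range over the non-empty subsets of $B$ of size at most $\kappa(N+1)$.  For $A\subseteq C\subseteq B$, let $S(A,C)$ be the set of types in $S_\varphi(C)$ that extend $p_A$.

 Start with $C=A$.  As long as there is $\ob\in B$ such that more than a tenth of the types in $S(A,C)$ fail to decide $\varphi(\ox;\ob)$, add such a $\ob$ to $C$.  Each step multiplies $|S(A,C)|$ by more than $11/10$.  The types in $S(A,C)$ are determined by their restrictions to $C\setminus A$, so after $100N$ steps there would be at most $300^N$ of them.  Since $(11/10)^{100}>300$, the process stops earlier.  Call the final set $C_A$.  Its size is at most $c=\kappa(N+1)+100N$.

 Extend each $q\in S(A,C_A)$ to some $\hat q\in S_\varphi(B)$.  Let $w_A(\ob)$ be the proportion of these $q$ for which $\hat q$ disagrees with $p$ at $\ob$.  The sets on which types in $S_\varphi(B)$ disagree with $p$ form a family of VC-dimension at most $N$.  So, for every probability measure $\mu$ on $B$, there is an $A$ such that every extension of $p_A$ disagrees with $p$ on a set of measure at most $1/10$.  For this $A$ we have $\int w_A\,d\mu\le1/10$.  By the minimax theorem, there is a distribution on the sets $A$ with $\mathbb{E}\,w_A(\ob)\le1/10$ for every $\ob\in B$.

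 Let $k=\kappa(N^*+1)$.  Independently for $i<k$, draw $A_i$ from this distribution and then draw $q_i$ uniformly from $S(A_i,C_{A_i})$.  The events $\varphi(\ox;\ob)\in\hat q$, for $\ob\in B$, form a family of VC-dimension at most $N^*$.  Therefore
 \[
  \mathbb{E}\max_{\ob\in B}\frac1k\left|\{i<k:\hat q_i\text{ disagrees with }p\text{ at }\ob\}\right|\le\frac2{10}.
 \]
 Conditioning on the $A_i$ and using the convexity of the maximum, we find $A_0,\dots,A_{k-1}$ with $\frac1k\sum_iw_{A_i}(\ob)\le2/10$ for all $\ob\in B$.

 Fix these sets.  Choose $i<k$ uniformly and then $q\in S(A_i,C_{A_i})$ uniformly.  For each $\ob\in B$, with probability at least $7/10$, the type $q$ decides $\varphi(\ox;\ob)$ and $\hat q$ agrees with $p$ at $\ob$.  Hence
 \[
  \varphi(\ox;\ob)\in p\iff\frac1k\sum_{i<k}\frac{|\{q\in S(A_i,C_{A_i}):q\vdash\varphi(\ox;\ob)\}|}{|S(A_i,C_{A_i})|}>\frac12.
 \]
 List each $C_{A_i}$ as a $c$-tuple.  Mark each entry as a positive member of $A_i$, a negative member of $A_i$, or neither.  Given the marks, the right-hand side is a fixed boolean combination of instances of $\Delta_{c+1}$.  Each mark can be coded by the equality or inequality of two further parameters with one reference parameter.  This gives a single formula with $3ck+1$ parameters.
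\end{proof}

Finally, we compare the local dp-rank with more familiar invariants.

\begin{lem}\label{Lem_dpr}
 For any formula $\varphi(\ox;\oy)$, the following hold:
 \begin{itemize}
  \item [(i)] If $|S_\varphi(B)|=o(|B|^m)$ uniformly for finite $B$, then $\dpr(\varphi)<m$.
  \item [(ii)] We have $\dpr(\varphi)\le\ID(\varphi)$, and $\dpr(\varphi)$ is finite if and only if $\varphi$ is dependent.
  \item [(iii)] If $T$ is dp-minimal, then $\dpr(\varphi)\le\leng(\ox)$.
 \end{itemize}
\end{lem}

\begin{proof}
 (i): An ICT pattern of depth $m$ and width $\ell$ for a boolean combination of $v$ instances of $\varphi$ gives $\ell^m$ distinct $\varphi$-types over a set of size at most $vm\ell$.

 (ii): The inequality follows from (i) and \eqref{Eq_Sauer}.  If $\varphi$ is not dependent, its independent sets give ICT patterns of every depth and width.

 (iii): For one variable this is immediate from the definition of dp-minimality.  For tuples it follows from the subadditivity of dp-rank \cite{KOU}.
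\end{proof}

\section{Formulas of Bounded dp-Rank}\label{Section_Main}

This section is devoted to the upper bound in Theorem \ref{Thm_Summary}.

\begin{thm}\label{Thm_Main}
 If $\dpr(\varphi)=\rho<\omega$, then $\varphi$ has $\Delta_{2\rho+2}$-UDTFS.
\end{thm}

Unlike in Proposition \ref{Prop_DependentTheory}, we cannot apply Fact \ref{Fact_pq} to the formulas in $\Delta_n$.  We apply it twice to boolean combinations of instances of $\varphi$ instead.  If twins exist over every small set, we find one small set of pairs that approximates some twin over any set chosen later.  These pairs will stand in for twins that have not yet been chosen while we build an ICT pattern.

\begin{defn}
 For a pair $e=(e^0,e^1)$ of $\leng(\oy)$-tuples and $\oa\in\mathfrak{C}^{\leng(\ox)}$, let $\oa[e]\in\{0,1\}^2$ be the pair of truth values of $\varphi(\oa;e^0)$ and $\varphi(\oa;e^1)$.  We say that $\oa$ \textit{separates} $e$ from $f$ if $\oa[e]\ne\oa[f]$.  Let $\chi(\ox;e,f)$ be the formula expressing this.
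\end{defn}

Let $m=\rho+1$ and $N=\ID(\varphi)$, which is finite by Lemma \ref{Lem_dpr}.  The formula $\chi$ is a boolean combination of four instances of $\varphi$.  So there is $\ell\ge2$ such that $\chi$ has no ICT pattern of depth $m$ and width $\ell$.  Choose positive integers in the following order:
\begin{itemize}
 \item [(a)] $Q$ such that $(4Q+1)^N<2^Q$;
 \item [(b)] $L=m\ell^{m+1}Q$ and $s=h(L,Q)$;
 \item [(c)] $r$ such that $2^{4^s}(2r+1)^{Ns}<2^r$;
 \item [(d)] $M=2r+2mL$ and $K=M\cdot h(r,r)$.
\end{itemize}

Fix a finite set $B$ and $p\in S_\varphi(B)$.  Let $P$ be the set of $p$-pairs, and let $P(C)$ be the set of those that are $2m$-twins over $C$.  Until the end of the proof of Theorem \ref{Thm_Main}, assume towards a contradiction that
\begin{equation}\label{Eq_Twins}
 P(C)\ne\emptyset\quad\text{for all }C\subseteq B\text{ with }|C|\le K.
\end{equation}

\begin{lem}\label{Lem_Approximating}
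 There is $A\subseteq P$ with $|A|\le r$ and the following property.  For all $C\subseteq B$ with $|C|\le M$ and all $\oa_0,\dots,\oa_{s-1}\in\mathfrak{C}^{\leng(\ox)}$, there are $e\in A$ and $f\in P(C)$ such that no $\oa_i$ separates $e$ from $f$.
\end{lem}

\begin{proof}
 Let $\mathcal{E}$ be the family of all sets of the form
 \[
  \{f\in P:(\oa_0[f],\dots,\oa_{s-1}[f])\in F\},
 \]
 where $\oa_0,\dots,\oa_{s-1}\in\mathfrak{C}^{\leng(\ox)}$ and $F\subseteq(\{0,1\}^2)^s$.  The trace of such a set on $r$ given pairs is determined by $F$ and by the $\varphi$-types of the $\oa_i$ over the coordinates of these pairs.  By \eqref{Eq_Sauer} and (c), no set of $r$ pairs is shattered by $\mathcal{E}$.  Let $X$ consist of those $E\in\mathcal{E}$ that are disjoint from $P(C)$ for some $C\subseteq B$ with $|C|\le M$.

 Suppose that the lemma fails.  Given $A\subseteq P$ with $|A|\le r$, take $C$ and $\oa_0,\dots,\oa_{s-1}$ witnessing the failure for $A$.  The set
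 \[
  \{f\in P:\text{for some }e\in A,\ \oa_i[f]=\oa_i[e]\text{ for all }i<s\}
 \]
 belongs to $\mathcal{E}$, contains $A$, and is disjoint from $P(C)$.  Thus any $r$ elements of $P$ lie in a common member of $X$.

 Since $P$ is finite, Fact \ref{Fact_pq} applies to the membership relation on $P\times X$.  It shows that $P$ is covered by at most $h(r,r)$ sets $E_u\in X$.  For each $u$, choose $D_u \subseteq B$ of size at most $M$ with $E_u\cap P(D_u)=\emptyset$.  Then $P(\bigcup_uD_u)$ is disjoint from every $E_u$, so it is empty.  As $|\bigcup_uD_u|\le K$, this contradicts \eqref{Eq_Twins}.
\end{proof}

Fix such a set $A$.  The next lemma supplies the rows of our pattern.  It is analogous to the matchings with low crossing number of Chazelle and Welzl \cite{CW}.

\begin{lem}\label{Lem_Rows}
 For every $C\subseteq B$ with $|C|\le M$, there is a sequence $\langle(e_i,f_i):i<L\rangle$ from $A\times P(C)$ such that each $\oa\in\mathfrak{C}^{\leng(\ox)}$ separates $e_i$ from $f_i$ for fewer than $Q$ indices $i$.
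\end{lem}

\begin{proof}
 Let $I=A\times P(C)$, and relate $(e,f)\in I$ to $\oa$ if $\oa$ separates $e$ from $f$.  By \eqref{Eq_Sauer} and (a), no subset of $I$ of size $Q$ is shattered.  If there is no sequence as in the statement, then Fact \ref{Fact_pq} gives $\oa_0,\dots,\oa_{s-1}$ such that every $(e,f)\in I$ is separated by some $\oa_i$.  This contradicts Lemma \ref{Lem_Approximating}.
\end{proof}

We now construct $m$ rows.  Let $C_0$ be the set of coordinates of the pairs in $A$.  Given $C_j$ with $j<m$, apply Lemma \ref{Lem_Rows} to $C_j$ to get a row
\[
 \langle(e_{j,i},f_{j,i}):i<L\rangle,
\]
and form $C_{j+1}$ by adding the coordinates of all the $f_{j,i}$ to $C_j$.  This is possible because $|C_j|\le2r+2jL\le M$.  Note that $C_j$ contains the coordinates of the pairs $f_{j',i}$ from the earlier rows, and the coordinates of the pairs $e_{j',i}$ from \textit{all} rows.

\begin{lem}\label{Lem_Exchange}
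 For every $\eta\in{}^mL$, there is $\oa_\eta\in\mathfrak{C}^{\leng(\ox)}$ that separates $e_{j,\eta(j)}$ from $f_{j,\eta(j)}$ for all $j<m$.
\end{lem}

\begin{proof}
 Write $e_j=e_{j,\eta(j)}$ and $f_j=f_{j,\eta(j)}$.  By induction on $j\le m$, we find $\oa_j$ such that
 \begin{itemize}
  \item [(i)] $\oa_j$ separates $e_i$ from $f_i$ for all $i<j$, and
  \item [(ii)] $\oa_j[e_i]=(0,1)$ whenever $j\le i<m$.
 \end{itemize}
 Any realization of $p$ serves as $\oa_0$.  Suppose that we have $\oa_j$, where $j<m$.  If it separates $e_j$ from $f_j$, let $\oa_{j+1}=\oa_j$.

 Otherwise $\oa_j[f_j]=\oa_j[e_j]=(0,1)$.  For each $i<j$, use (i) to choose $t_i<2$ such that $\varphi(\oa_j;e_i^{t_i})$ and $\varphi(\oa_j;f_i^{t_i})$ have different truth values.  Let
 \[
  D=\{e_i^{t_i},f_i^{t_i}:i<j\}\cup\{e_j^1\}\cup\{e_i^0,e_i^1:j<i<m\}.
 \]
 Then $D\subseteq C_j$ and $|D|\le2m-1$.  Let $q=\tp_\varphi(\oa_j/D)$.  The set $q\cup\{\neg\varphi(\ox;f_j^0)\}$ is realized by $\oa_j$.  Since $f_j$ is a $2m$-twin over $C_j$, the set $q\cup\{\neg\varphi(\ox;f_j^1)\}$ is also consistent.  Let $\oa_{j+1}$ realize it.

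 Because $\oa_{j+1}$ realizes $q$, it separates $e_i$ from $f_i$ for $i<j$, and $\oa_{j+1}[e_i]=(0,1)$ for $j<i<m$.  It also satisfies $\varphi(\ox;e_j^1)\wedge\neg\varphi(\ox;f_j^1)$, so it separates $e_j$ from $f_j$.  This completes the induction, and we take $\oa_\eta=\oa_m$.
\end{proof}

It remains to thin out the rows.

\begin{proof}[Proof of Theorem \ref{Thm_Main}]
 Fix the tuples $\oa_\eta$ from Lemma \ref{Lem_Exchange}.  Choose indices $i(j,u)<L$, for $j<m$ and $u<\ell$, independently and uniformly at random.  Let
 \[
  \od_{j,u}=(e_{j,i(j,u)},f_{j,i(j,u)}).
 \]
 For $\nu\in{}^m\ell$, define $\eta_\nu\in{}^mL$ by $\eta_\nu(j)=i(j,\nu(j))$.  Then $\models\chi(\oa_{\eta_\nu};\od_{j,\nu(j)})$ for all $j<m$.

 If $u\ne\nu(j)$, then $i(j,u)$ is independent of $\eta_\nu$.  By the choice of the $j$th row, $\chi(\oa_{\eta_\nu};\od_{j,u})$ therefore holds with probability less than $Q/L$.  There are at most $m\ell^{m+1}=L/Q$ triples $(\nu,j,u)$, so for some choice of indices none of these events occurs.  For this choice, $\langle\od_{j,u}\rangle$ is an ICT pattern for $\chi$ of depth $m$ and width $\ell$, contrary to the choice of $\ell$.

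 Hence \eqref{Eq_Twins} fails for every finite $B$ and every $p\in S_\varphi(B)$.  Since $K$ does not depend on $B$ or $p$, Lemma \ref{Lem_Criterion} shows that $\varphi$ has $\Delta_{2m}$-UDTFS.
\end{proof}

\begin{cor}\label{Cor_Main}
 Let $\varphi(\ox;\oy)$ be a formula in a complete theory $T$.
 \begin{itemize}
  \item [(i)] If $\ID(\varphi)=N<\omega$, then $\varphi$ has $\Delta_{2N+2}$-UDTFS, with a number of parameters that depends only on $N$.
  \item [(ii)] If $|S_\varphi(B)|=o(|B|^m)$, then $\varphi$ has $\Delta_{2m}$-UDTFS.  In particular, formulas of VC-density less than $2$ have $\Delta_4$-UDTFS.
  \item [(iii)] If $T$ is dp-minimal, then $\varphi$ has $\Delta_{2\leng(\ox)+2}$-UDTFS.  In particular, every formula $\varphi(x;\oy)$ has $\Delta_4$-UDTFS.
 \end{itemize}
\end{cor}

\begin{proof}
 Combine Theorem \ref{Thm_Main} with Lemma \ref{Lem_dpr}.  For the uniformity in (i), run the proof with $m=N+1$.  By \eqref{Eq_Sauer}, any $\ell$ with $\ell^{N+1}>(4(N+1)\ell+1)^N$ will do, and then $K$ depends only on $N$.
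\end{proof}

\begin{rem}\label{Rem_ManyParameters}
 The number of parameters in Theorem \ref{Thm_Main} is large, and it cannot be made less than doubly exponential in $N$.  Let $N\ge2$, let $x$ range over a set of size $2^N$, let $y$ range over its subsets, and let $\varphi$ be membership.  Then $\ID(\varphi)=N$ and $\dpr(\varphi)=0$.  Let $B$ consist of the sets of size $2^{N-1}$ that contain a fixed point, and let $p$ be the type of another point.  Any two members of $B$ form a $\varphi$-independent set.  So a set $C$ over which there is no $2$-twin must contain all the positive or all the negative members of $B$.  This forces $|C|\ge\binom{2^N-2}{2^{N-1}-2}$.
\end{rem}

\section{Lower Bounds}\label{Section_Lower}

We first show that Theorem \ref{Thm_Main} and Corollary \ref{Cor_Main} (iii) are optimal.

\begin{prop}\label{Prop_Sharp}
 For every $\rho\ge1$, there is a formula $\varphi(x_1,\dots,x_\rho;y)$ in the dp-minimal theory $\Th(\mathbb{Z},+,<)$ that has local dp-rank $\rho$ and does not have $\Delta_{2\rho+1}$-UDTFS.
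\end{prop}

\begin{proof}
 For the dp-minimality of this theory, see \cite{ADHMS}.  Regard an integer $x$ as coding a position $8\lfloor x/8\rfloor$, together with the three binary digits $(t_0,t_1,t_2)$ of its residue modulo $8$.  Let $\theta(x;y)$ have truth value $t_0$, $t_1$, or $t_2$ according as $y$ is less than, equal to, or greater than this position.  Let $\varphi$ say that an odd number of the formulas $\theta(x_i;y)$ hold.  Then $|S_\varphi(B)|\le(8(2|B|+1))^\rho$, so $\dpr(\varphi)\le\rho$.

 Any multiples $b_0<\dots<b_{2\rho}$ of $8$ form a $\varphi$-independent set.  To realize a pattern $\sigma_0,\dots,\sigma_{2\rho}$, give $x_i$ the position $b_{2i-1}$.  Give $x_1$ the digits $(\sigma_0,\sigma_1,\sigma_2)$, and for $i>1$ give $x_i$ the digits
 \[
  (0,\ \sigma_{2i-2}+\sigma_{2i-1},\ \sigma_{2i-2}+\sigma_{2i})\pmod 2.
 \]

 Given $K$, let $B$ consist of $2K+2$ multiples of $8$.  Let $p \in S_\varphi(B)$ be negative on the lower half of $B$ and positive on the upper half.  Every $C\subseteq B$ of size at most $K$ misses both coordinates of some $p$-pair.  By the previous paragraph, this pair is a $(2\rho+1)$-twin over $C$.  So $\varphi$ does not have $\Delta_{2\rho+1}$-UDTFS, by Lemma \ref{Lem_Criterion}.  Theorem \ref{Thm_Main} now gives $\dpr(\varphi)=\rho$.
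\end{proof}

In view of Proposition \ref{Prop_DependentTheory}, one might expect the factor of $2$ in Corollary \ref{Cor_Main} (i) to be an artifact of the proof.  It is not.

\begin{thm}\label{Thm_Tournament}
 For every $N\ge3$, there is a formula $\varphi(x;y)$ with $\ID(\varphi)=N$ that does not have $\Delta_{2N-3}$-UDTFS.  In particular, for $N\ge4$, it does not have $\Delta_{N+1}$-UDTFS.
\end{thm}

\begin{proof}
 Let $k=N-2$.  Let $(V,\to)$ be a tournament that contains a copy of every finite tournament, and let $Y=V\times\{0,1\}$.  We call $t$ the \textit{sign} of the point $(v,t)$.  For $t<2$, say that $Z\subseteq Y$ is \textit{$t$-admissible} if $|Z|\le k$ and, whenever $(v,t)\in Z$, we have $u\to v$ for every other point $(u,t')\in Z$.  Subsets of $t$-admissible sets are $t$-admissible, and a $t$-admissible set contains at most one point of sign $t$.

 Let $X$ consist of the following functions from $Y$ to $\{0,1\}$:
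 \begin{itemize}
  \item [(i)] the sign function $g$, and
  \item [(ii)] for each $t<2$ and each $t$-admissible $Z$, the function $g_{t,Z}$ that has value $1-t$ on $Z$ and value $t$ elsewhere.
 \end{itemize}
 Consider the structure with sorts $X$ and $Y$ and the relation $\varphi(x;y)$ that says $x(y)=1$.

 We first check that $\ID(\varphi)=k+2$.  Among any $k+3$ points, two have the same sign $t$.  Consider the pattern with value $1-t$ at these two points and value $t$ at the other $k+1$.  It is not realized by $g$.  It is not realized by any $g_{t,Z}$, since $Z$ would contain two points of sign $t$.  It is not realized by any $g_{1-t,Z}$, since $Z$ would contain $k+1$ points.  On the other hand, any $k+2$ points of sign $1$ form a $\varphi$-independent set.  The patterns with at most $k$ ones are realized by functions $g_{0,Z}$, and those with at most one zero by functions $g_{1,Z}$.

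 Now fix $K$.  By a theorem of Erd\H{o}s \cite{Erdos}, there is a finite $V_0\subseteq V$ such that, for every $W\subseteq V_0$ of size at most $K$, some $v\in V_0$ satisfies $u\to v$ for all $u\in W$.  Let $B=V_0\times\{0,1\}$ and $p=\tp_\varphi(g/B)$.  Given $C\subseteq B$ with $|C|\le K$, choose $v \in V_0$ such that $u\to v$ for all $(u,t)\in C$.  By Lemma \ref{Lem_Criterion}, it suffices to show that the $p$-pair $((v,0),(v,1))$ is a $(2k+1)$-twin over $C$, because $2k+1=2N-3$.

 So let $D\subseteq C$ with $|D|\le2k$, let $\{b,b'\}=\{(v,0),(v,1)\}$, and let $a\in X$.  We must find $a'\in X$ that agrees with $a$ on $D$ and satisfies $a'(b')=a(b)$.

 Suppose that $a=g_{t,Z}$.  If $b\notin Z$, take $a'=g_{t,Z\cap D}$.  If $b\in Z$, then $Z\cap D$ contains no point $(u,t)$, since admissibility would give $v\to u$.  By the choice of $v$, the set $Z'=(Z\cap D)\cup\{b'\}$ is then $t$-admissible, and we take $a'=g_{t,Z'}$.

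 Suppose instead that $a=g$.  The required pattern is defined on $D\cup\{b'\}$, which has at most $2k+1$ points.  So there is $t<2$ such that the set $Z$ on which the pattern has value $1-t$ has size at most $k$.  On $D$ the pattern is the sign function, so $b'$ is the only point of $Z$ that can have sign $t$.  By the choice of $v$, the set $Z$ is $t$-admissible, and we take $a'=g_{t,Z}$.
\end{proof}

\begin{rem}\label{Rem_AnyFormulas}
 These two examples concern definitions built from $\Delta_n$.  Arity $N+1$ can be necessary even if we allow boolean combinations of arbitrary formulas.  Consider the incidence structure of hyperplanes and points in complex projective $N$-space, and let $\varphi(x;y)$ say that the hyperplane $x$ contains the point $y$.  Then $\ID(\varphi)=N$.  Let $B$ consist of $K+1$ generic points of a hyperplane $H$ and $K+1$ generic points outside it.  Any $N$ distinct points of $B$ are linearly independent, so all $N$-tuples of distinct points of $B$ have the same type.  Hence no boolean combination of formulas that each mention at most $N$ points defines $\tp_\varphi(H/B)$ from $K$ parameters in $B$.
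\end{rem}

\section{Further Questions}

The following table lists, for each class of formulas, the least $n$ such that every formula in the class has $\Delta_n$-UDTFS.

\begin{center}
 \begin{tabular}{l c}
  Class of formulas & Least $n$ \\ \hline
  $\varphi(x;\oy)$ in a dp-minimal theory & $4$ \\
  VC-density less than $2$, in any theory & $4$ \\
  $\dpr(\varphi)=\rho\ge1$, in any theory & $2\rho+2$ \\
  $\ID(\varphi)=N\ge1$, in a dependent theory & $N+1$ \\
  $\ID(\varphi)=N\ge3$, in any theory & $2N-2\le n\le2N+2$
 \end{tabular}
\end{center}

We have not determined the additive constant in the last line.

\begin{ques}
 For $N\ge3$, does every formula of independence dimension $N$ have $\Delta_{2N-2}$-UDTFS?
\end{ques}

By Theorem \ref{Thm_Main}, a counterexample would have local dp-rank $N-1$ or $N$.

Remark \ref{Rem_ManyParameters} shows that arity $2\rho+2$ can require doubly exponentially many parameters.  Proposition \ref{Prop_FewParameters} reaches arity $O(N)$ with $O(N(N^*+1))$ parameters, but $N^*$ can be exponential in $N$.  The polynomial compression schemes of \cite{Cai} suggest the following question.

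\begin{ques}
 Does every formula of independence dimension $N$ have $\Delta_n$-UDTFS with $n=O(N)$ and with a number of parameters that is polynomial in $N$?
\end{ques}

\end{document}
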